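# The integral cohomology rings of the exceptional Lie groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan and Zhao determined the integral cohomology rings of the exceptional Lie groups using Schubert calculus, computer calculations and the spectral sequence of $G\to G/T$. We deduce their theorem by hand from the classical mod $p$ cohomology. A dimension count puts the Bockstein in normal form at each prime, and the Chinese remainder theorem glues the normal forms. These two steps apply to every compact 1-connected Lie group.

## 1. Introduction

Let $G$ be a compact 1-connected Lie group of rank $n$. Put $H=H^*(G;\mathbb Z)$ and $H_p=H^*(G;\mathbb F_p)$, and let $\sigma_p\subset H$ be the $p$-primary torsion ideal. Let $r_p:H\to H_p$ be reduction and $\beta:H_p\to H$ the Bockstein. Then $\delta=r_p\beta$ is a derivation with $\delta^2=0$. All elements are homogeneous. We write $\Delta(S)$ for the free abelian group on the square-free monomials in $S$, and $B^+$ for the positive-degree part of $B$.

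### Known results

Borel computed the ring $H$ for $SU(n)$, $Sp(n)$, $G_2$ and $F_4$, and Pittie [P] computed it for $Spin(n)$. Duan and Zhao [DZ] gave a uniform construction and determined the ring for all five exceptional groups. The most recent proof I know is Duan's [D], which follows the same route.

Their theorem uses the following table. Subscripts are degrees, and each entry in the last three columns has the form $x_s^{k_s}$.

| $G$ | degrees of the $\varrho$'s | $p=2$ | $p=3$ | $p=5$ |
|---|---|---|---|---|
| $G_2$ | 3, 11 | $x_6^2$ | | |
| $F_4$ | 3, 11, 15, 23 | $x_6^2$ | $x_8^3$ | |
| $E_6$ | 3, 9, 11, 15, 17, 23 | $x_6^2$ | $x_8^3$ | |
| $E_7$ | 3, 11, 15, 19, 23, 27, 35 | $x_6^2,x_{10}^2,x_{18}^2$ | $x_8^3$ | |
| $E_8$ | 3, 15, 23, 27, 35, 39, 47, 59 | $x_6^8,x_{10}^4,x_{18}^2,x_{30}^2$ | $x_8^3,x_{20}^3$ | $x_{12}^5$ |

Let $N_p$ be the set of subscripts $s$ in column $p$. Call $\varrho_{sk_s-1}$ the *partner* of $x_s$. Let $U_p$ be the set of $\varrho$'s that are not partners of any $x_s$ with $s\in N_p$.

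**Theorem 1** ([DZ, Theorem 1.4], [D, Theorem B]). *For $G$ exceptional, $H$ is generated by classes $\varrho_d$, $x_s$ and $C_I$ ($I\subseteq N_p$, $|I|\ge2$), and*
$$H=\Delta(\varrho\text{'s})\oplus\bigoplus_{N_p\ne\emptyset}\sigma_p,\qquad \sigma_p=T_p\otimes\Delta(U_p).$$
*The subrings $T_p$ are as follows.*

- *If $N_p=\{s\}$, then $T_p=\mathbb F_p[x_s]^+/(x_s^{k_s})$.*
- *For $E_8$, $T_3=\mathbb F_3[x_8,x_{20},C]^+/(x_8^3,\,x_{20}^3,\,x_8^2x_{20}^2C,\,C^2)$, where $C=C_{\{8,20\}}$.*
- *For $E_7$ and $E_8$, $T_2=\mathbb F_2[x_s,C_I]^+/(x_s^{k_s},D_I,R_I,S_{I,J})$, where $|I|,|J|\ge2$ and*
$$D_I=\sum_{t\in I}x_tC_{I-t},\qquad R_I=\Big(\prod_{t\in I}x_t^{k_t-1}\Big)C_I,$$
$$S_{I,J}=C_IC_J+\sum_{t\in I}x_t\Big(\prod_{s\in(I-t)\cap J}q_s\Big)C_{(I-t)\triangle J}.$$

*Here $\triangle$ is symmetric difference, $C_\emptyset=0$, $C_{\{s\}}=x_s$, $q_6=x_{10}$, $q_{10}=x_{18}$ and $q_{18}=q_{30}=0$. The remaining relations are:*

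1. *$\varrho_3^2=x_6$. For $E_8$, also $\varrho_{15}^2=x_{30}$ and $\varrho_{23}^2=x_6^6x_{10}$. All other $\varrho_d^2$ vanish.*
2. *If $\varrho$ is the partner of $x_s$, then $\varrho x_s=0$.*
3. *For $E_7$ and $E_8$, if $\varrho$ is the partner of $x_s$, $s\in N_2$ and $I\subseteq N_2$, then $\varrho C_I=x_s^{k_s-1}C_{I\cup\{s\}}$ for $s\notin I$, and $\varrho C_I=x_s^{k_s-1}q_sC_{I-s}$ for $s\in I$.*
4. *For $E_8$, $x_8\varrho_{59}=x_{20}^2C$, $\;x_{20}\varrho_{23}=x_8^2C$ and $\varrho_{23}C=\varrho_{59}C=0$.*

The relations $x_8\varrho_{23}=x_{20}\varrho_{59}=0$ are misprinted in [DZ, (1.12)]. We follow [D].

### What is new

The proof is new. The proof in [DZ] has three components:

- a presentation of $H^*(G/T;\mathbb Z)$, found by computer for the exceptional groups [DZ1];
- a computation of the spectral sequence of $G\to G/T$, with its extension problems;
- a table of cup squares from [DZ2], obtained from explicit generalized Weyl invariants.

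Our proof, in §§2–4, uses none of these. It also gives a description of $H$ valid for all $G$ (Theorem 4). The classes $C_I$ and the form of the relations are due to Duan and Zhao.

Section 5 is not needed for Theorem 1. It shows that Theorem 4 also applies to the particular generators that Duan and Zhao build from Schubert classes, and it reproves the conjectures of Kac and Marlin settled in [DZ].

### Classical input

We use Hopf's theorem that $H$ has rank $2^n$, standard properties of Steenrod squares, and the following mod $p$ results. They are due to Borel [B1, B2], Araki [A1, A2], Araki–Shikata [AS] and Thomas [Th]; see also [MT].

**(C1)** For odd $p$,
$$H_p=\mathbb F_p[x_1,\dots,x_\ell]/(x_i^p)\otimes\Lambda(a_1,\dots,a_n),$$
where the $a_i$ have odd degree and the $x_i$ are even-degree classes in $\operatorname{im}\delta$. If $p>5$, then $\ell=0$. We put $k_i=p$.

**(C2)** $H_2=\mathbb F_2[a_1,\dots,a_n]/(a_i^{2k_i})$, with all $a_i$ of odd degree. We number them so that $k_i\ge2$ exactly for $i\le\ell$, and put $x_i=a_i^2$ for $i\le \ell$.

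For the exceptional groups, the cases with $\ell>0$ have the following degrees. At $p=2$, heights $2k_i>2$ are in brackets. At odd $p$, the degrees of the $x_i$ follow the semicolon.

| $G$ | $p=2$ | $p=3$ |
|---|---|---|
| $G_2$ | 3[4], 5 | |
| $F_4$ | 3[4], 5, 15, 23 | 3, 7, 11, 15; 8 |
| $E_6$ | 3[4], 5, 9, 15, 17, 23 | 3, 7, 9, 11, 15, 17; 8 |
| $E_7$ | 3[4], 5[4], 9[4], 15, 17, 23, 27 | 3, 7, 11, 15, 19, 27, 35; 8 |
| $E_8$ | 3[16], 5[8], 9[4], 15[4], 17, 23, 27, 29 | 3, 7, 15, 19, 27, 35, 39, 47; 8, 20 |

For $E_8$ at $p=5$ the degrees are 3, 11, 15, 23, 27, 35, 39, 47; 12.

**(C3)** Index the mod 2 generators by degree. For $E_7$ and $E_8$ one can take $a_5=Sq^2a_3$, $a_9=Sq^4a_5$ and $a_{17}=Sq^8a_9$. For $E_8$, the class $Sq^2a_{15}$ is indecomposable.

We assume nothing further about the Bockstein, the order of the torsion, or integral classes.

## 2. One prime: a dimension count

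Put $L=H/\text{torsion}$. The following facts hold for any cochain complex of free abelian groups with finitely generated cohomology. They follow by splitting it, up to homotopy, into pieces $\mathbb Z$ and $\mathbb Z\xrightarrow{m}\mathbb Z$; see [H, §3.E].

**(B)** We have $\dim H(H_p,\delta)\ge\operatorname{rank}H$. If equality holds, $r_p$ induces isomorphisms $\sigma_p\cong\operatorname{im}\delta$ and $L/pL\cong H(H_p,\delta)$.

**Definition.** A *Koszul system* at $p$ consists of odd-degree classes $\theta_1,\dots,\theta_\ell,z_1,\dots,z_n\in H_p$ such that:

- the classes $x_i=\delta\theta_i$ generate a subalgebra $A=\mathbb F_p[x_1,\dots,x_\ell]/(x_i^{k_i})$, with all $k_i\ge2$;
- the classes $\theta_1,\dots,\theta_\ell,z_{\ell+1},\dots,z_n$ have squares in $A$, and their square-free monomials form an $A$-basis of $H_p$;
- $\delta z_j=0$ for $j>\ell$, and $z_i=u_ix_i^{k_i-1}\theta_i$ with $u_i\in\mathbb F_p^\times$ for $i\le\ell$.

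The complex $K=A\otimes\Delta(\theta_1,\dots,\theta_\ell)$ is the tensor product of the $\ell$ complexes $\operatorname{span}\{x_i^e,\,x_i^e\theta_i:0\le e<k_i\}$. The cohomology of the $i$th factor has basis $1,\ x_i^{k_i-1}\theta_i$. Since $H_p=K\otimes\Delta(z_{\ell+1},\dots,z_n)$ as a complex,
$$\text{the square-free monomials in }z_1,\dots,z_n\text{ form a basis of }H(H_p,\delta).\tag{1}$$
In particular, equality holds in (B).

**Lemma 2.** *The classes $x_i$ of (C1) or (C2) are boundaries, and any $\theta_i$ with $\delta\theta_i=x_i$ extend to a Koszul system. As $z_{\ell+1},\dots,z_n$ one may take any odd-degree cycles which, with the $\theta_i$, generate $H_p$ as an $A$-algebra.*

*Proof.* For odd $p$ the $x_i$ are boundaries by (C1). For $p=2$ we have $a_i^2=Sq^1Sq^{\deg a_i-1}a_i$.

Every odd-degree element has its square in $A$, and $\dim H_p=2^n\dim A$. So if $n$ odd-degree elements generate $H_p$ over $A$, their square-free monomials span it over $A$ and are therefore an $A$-basis. This proves the last sentence of the lemma. It remains to find such cycles.

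Let $\mathfrak m=H_p^+$. The $\theta_i$ are linearly independent modulo $\mathfrak m^2$. For odd $p$, this is because $\delta\mathfrak m^2\subseteq\mathfrak m^2$ and the $x_i$ are independent modulo $\mathfrak m^2$. For $p=2$, each $\delta a_j$ has even degree and so is decomposable. Hence $\delta\mathfrak m^2\subseteq\mathfrak m^3$, while the $x_i=a_i^2$ are independent modulo $\mathfrak m^3$.

We can therefore exchange $\ell$ of the generators $a_j$ for the $\theta_i$. Call the others $b_{\ell+1},\dots,b_n$, in order of increasing degree. Define subalgebras
$$K_\ell=A\otimes\Delta(\theta_1,\dots,\theta_\ell),\qquad K_j=K_{j-1}\oplus K_{j-1}b_j,\qquad K_n=H_p.$$
Since $H_p^1=0$, no monomial containing a $b_i$ with $i\ge j$ has degree $\deg b_j+1$. Thus $\delta b_j\in K_{j-1}$. So the $K_j$ are subcomplexes, and $K_j/K_{j-1}$ is a shifted copy of $K_{j-1}$.

In the long exact sequence of this pair, the connecting map sends $[b_j]$ to $[\delta b_j]$. Hence
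$$\dim H(K_j)\le2\dim H(K_{j-1}),$$
with equality only if $\delta b_j\in\delta K_{j-1}$. But $\dim H(K_\ell)=2^\ell$, and $\dim H(K_n)\ge2^n$ by (B). So equality holds at every step. Write $\delta b_j=\delta b_j'$ with $b_j'\in K_{j-1}$, and take $z_j=b_j-b_j'$. ∎

This normal form resembles Browder's biprimitive form of a differential Hopf algebra [Br]. Here it holds without passing to an associated graded algebra.

## 3. All primes: gluing

Call classes $\varrho_1,\dots,\varrho_n\in H$ *adapted* if, for every prime $p$, their reductions are the classes $z_1,\dots,z_n$ of a Koszul system, in an order that may depend on $p$.

**Lemma 3.** *Choose any Koszul systems at $2$, $3$ and $5$. After multiplying their classes $z_i$ by units, there are adapted classes that reduce to them.*

*Proof.* Odd-degree elements of the torsion-free ring $L$ have square zero. By Lemma 2, (1) and (B), for every prime $p$ the ring $L/pL$ is therefore the exterior algebra on the $n$ classes $z_i$. Let $Q=L^+/(L^+)^2$. Then $Q/pQ$ has basis $z_1,\dots,z_n$ for every $p$, so $Q$ is free of rank $n$.

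Fix a degree $d$ and a basis of $Q^d\cong\mathbb Z^m$. For $p=2,3,5$, the $z_i$ of degree $d$ give a matrix in $GL_m(\mathbb F_p)$. Rescale one of them so that its determinant is 1. The map $SL_m(\mathbb Z)\to SL_m(\mathbb Z/30)$ is onto, because the target is generated by elementary matrices. So $Q^d$ has a basis reducing to the $z_i$ at all three primes. (For the exceptional groups $m\le1$.) Lift these bases to classes $\varrho_i\in H$.

Let $\varrho$ be one of these classes, and let $z$ be the corresponding class at $p$. The cycle $r_p\varrho-z$ is decomposable in $H(H_p,\delta)$. By (B) it equals $r_pw_p$ for some $w_p\in(H^+)^2+\sigma_p$. Replace $\varrho$ by
$$\varrho-15w_2-10w_3-6w_5.$$
This class has exactly the required reductions at $2,3,5$, and the same image in $Q$. For $p>5$, the new classes generate $H_p=L/pL$, so they form a Koszul system with $\ell=0$. ∎

Now fix adapted classes and a prime $p$, and number the classes so that $r_p\varrho_i=z_i$. By (B) we may identify $\sigma_p$ with the subring $\operatorname{im}\delta$ of $H_p$. Then $\beta$ becomes $\delta$, and $\sigma_p$ is an $A$-module containing $A^+$.

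For $I\subseteq\{1,\dots,\ell\}$, let $\theta_I$ be the ordered product and put $C_I=\beta\theta_I$. Thus $C_\emptyset=0$ and $C_{\{i\}}=x_i$. Define signs by $\delta\theta_I=\sum_{t\in I}\varepsilon_{t,I}\,x_t\theta_{I-t}$. Since $\delta$ is $A$-linear,
$$\beta(\theta_I\theta_J)=\pm\Big(\prod_{s\in I\cap J}\theta_s^2\Big)C_{I\triangle J},\tag{2}$$
with the sign given by reordering the factors.

**Theorem 4.** *Every compact 1-connected $G$ has adapted classes. For any adapted classes the following hold.*

*(a) We have $H=\Delta(\varrho_1,\dots,\varrho_n)\oplus\bigoplus_p\sigma_p$ and $\sigma_p=T_p\otimes\Delta(\varrho_{\ell+1},\dots,\varrho_n)$. Here $T_p$ is the direct sum of $A^+$ and the $A$-module with generators $C_I$ ($|I|\ge2$) and defining relations*
$$\sum_{t\in I}\varepsilon_{t,I}\,x_tC_{I-t}=0\quad(|I|\ge3),\qquad\Big(\prod_{t\in I}x_t^{k_t-1}\Big)C_I=0\quad(|I|\ge2).$$

*(b) The multiplication is determined by graded commutativity, by $\sigma_p\sigma_{p'}=0$ for $p\ne p'$, by (2), and by*
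$$C_IC_J=(-1)^{|I|+1}\sum_{t\in I}\varepsilon_{t,I}\,x_t\,\beta(\theta_{I-t}\theta_J),\tag{3}$$
$$\varrho_iC_I=-u_i\,x_i^{k_i-1}\beta(\theta_i\theta_I)\qquad(i\le\ell),\tag{4}$$
$$\varrho_i^2=z_i^2\in A^+\subseteq\sigma_2\qquad(\text{using the system at }p=2).\tag{5}$$

*Proof.* Adapted classes exist by Lemmas 2 and 3.

(a) By (1), the square-free monomials in the $\varrho_i$ form a basis of $L/pL$ for every $p$. So they form a basis of $L$, which gives the first decomposition. The second holds with $T_p=\delta K$.

Let $K^{(q)}$ be the free $A$-module on the $\theta_I$ with $|I|=q$. Then $\delta K=\bigoplus_q\delta K^{(q)}$, and $\delta K^{(1)}=A^+$. For $q\ge2$, the computation of $H(K)$ in §2 shows that the kernel of $\delta$ on $K^{(q)}$ is generated by the $\delta\theta_I$ with $|I|=q+1$ and the $(\prod_{t\in I}x_t^{k_t-1})\theta_I$ with $|I|=q$. These give the stated relations.

(b) A cycle $w$ satisfies $w\,\delta v=(-1)^{\deg w}\delta(wv)$. Taking $w=\delta\theta_I$ gives (3), and taking $w=z_i$ gives (4). Since $2\varrho_i^2=0$, the class $\varrho_i^2$ lies in $\sigma_2$, which gives (5). These rules rewrite every product of generators in the form (a). ∎

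## 4. Proof of Theorem 1

In this section subscripts denote degrees. In Lemma 2, each $x_s$ removes the degree $s-1$ from the list of the $a$'s and contributes the class $z_{sk_s-1}$, a unit multiple of $x_s^{k_s-1}\theta_{s-1}$. This turns the classical table into the table of Theorem 1.

For odd $p$ all $\theta^2$ vanish, and Theorem 4 gives the stated $T_p$. Relation 2 holds at every prime by (4), since $\beta(\theta^2)=0$. For $E_8$ at $p=3$, choose the signs of $\varrho_{23}$ and $\varrho_{59}$ so that they reduce to $-x_8^2\theta_7$ and $x_{20}^2\theta_{19}$. Then (4) gives relation 4.

At $p=2$, formulas (2)–(4) are exactly $S_{I,J}$ and relation 3, with $q_s=\theta_{s-1}^2$. A partner has square $x_s^{2k_s-2}\theta_{s-1}^2=0$. By Lemma 3, it remains only to find a Koszul system at $2$ whose other squares are as stated. In every case $z_3=a_3$, so $z_3^2=x_6$.

**The groups $G_2$, $F_4$, $E_6$.** Here $A$ has basis $1,x_6$, so all other squares vanish.

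**The group $E_7$.** By (C3) we can take $(\theta_5,\theta_9,\theta_{17})=(a_5,a_9,a_{17})$. Their squares are $x_{10},x_{18},0$. The squares of $z_{15},z_{23},z_{27}$ vanish because $A$ is zero in degrees $30$, $46$ and $54$.

**The group $E_8$.** Write $a,b,c,e$ for $a_3,a_5,a_9,a_{17}$. Then $\delta a=0$, $\delta b=a^2$, $\delta c=b^2$ and $\delta e=c^2$.

The space $H_2^{16}$ is spanned by $a^2b^2=\delta(a^2c)$, and $(a^2c)^4=0$. After adding $a^2c$ if necessary, we may therefore assume that $z=a_{15}$ is a cycle. This preserves (C2) and (C3). Take
$$(\theta_5,\theta_9,\theta_{17},\theta_{29})=(b,c,e,Sq^{14}z),\qquad z_{15}=z.$$
The squares of $b,c,e,z$ are $x_{10},x_{18},0,x_{30}$, as required. We must still arrange that
$$\theta_{29}^2=0,\qquad z_{27}^2=0,\qquad z_{23}^2=x_6^6x_{10}.$$

*Step 1: the possible squares.* Write $X,Y,Z,W$ for $x_6,x_{10},x_{18},x_{30}$. The algebra of squares is
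$$A=\mathbb F_2[X,Y,Z,W]/(X^8,Y^4,Z^2,W^2).$$
We have $Sq^2(u^2)=(\delta u)^2$. So $Sq^2$ acts on $A$ as the derivation with $X\mapsto0$, $Y\mapsto X^2$, $Z\mapsto Y^2$, $W\mapsto0$. It kills the square of every cycle. It also kills $\theta_{29}^2$, since $W^2=0$. Here are all the monomials of $A$ in the three relevant degrees.

| degree | monomials | their images under $Sq^2$ |
|---|---|---|
| 58 | $X^5YZ,\ X^3YW,\ YZW$ | $X^7Z+X^5Y^3,\ \ X^5W,\ \ X^2ZW+Y^3W$ |
| 54 | $X^4W,\ X^4Y^3,\ X^6Z,\ XY^3Z,\ XZW$ | $0,\ \ X^6Y^2,\ \ X^6Y^2,\ \ X^3Y^2Z,\ \ XY^2W$ |
| 46 | $X^6Y,\ X^3YZ,\ XYW$ | $0,\ \ X^5Z+X^3Y^3,\ \ X^3W$ |

In degree 58 the kernel is zero, so $\theta_{29}^2=0$.

In degree 54 the kernel is spanned by $X^4W$ and $X^4Y^3+X^6Z$. These are the squares of the decomposable cycles $a^4z$ and $a^4\delta(bc)$. Adding a combination of those cycles to $z_{27}$ makes $z_{27}^2=0$.

In degree 46 the kernel is spanned by $X^6Y$. So it suffices to find one cycle $v$ of degree 23 with $v^2\ne0$. Indeed, if $z_{23}^2=0$, then $v$ and $v+z_{23}$ both have square $X^6Y$. One of them is indecomposable and can replace $z_{23}$.

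*Step 2: the class $v=Sq^8z+a^6b$ is a cycle.* The total squares of $a,b,c,e$ are
$$\begin{aligned}Sq\,a&=a+b+a^2,& Sq\,b&=b+a^2+c+b^2,\\ Sq\,c&=c+b^2+e+c^2,\qquad& Sq\,e&=e+c^2+(\text{degree}\ge33).\end{aligned}\tag{6}$$
To see this, note that $a$ is integral because $H_2^4=0$, so we may compute in $H^*(K(\mathbb Z,3);\mathbb F_2)$. By Serre [S], this algebra is polynomial on the primitive classes $\iota,Sq^2\iota,Sq^4Sq^2\iota,\dots$ of degrees $2^j+1$. These are its only nonzero primitives of odd degree. So for $i>0$, $Sq^{2i}$ sends a generator to zero unless it sends it to the next generator. The relation $Sq^{2i+1}=Sq^1Sq^{2i}$ gives the rest of (6).

Let $y=Sq^2z$. It is indecomposable by (C3), and $Sq^2y=Sq^3Sq^1z=0$. The space $H_2^{17}$ has basis $e,\ a^4b,\ abc$. The operation $Sq^2$ kills the first two and sends the third to $b^2c+a^3b^2\neq0$. Hence $y=e+\lambda a^4b$ for some $\lambda\in\mathbb F_2$.

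The Adem relations $Sq^2Sq^3=Sq^5+Sq^4Sq^1$ and $Sq^4Sq^5=Sq^9+Sq^8Sq^1+Sq^7Sq^2$ now give
$$Sq^5z=Sq^2Sq^1y=Sq^2(c^2+\lambda a^6)=b^4,\qquad Sq^9z=Sq^4(b^4)+Sq^7y=a^8.$$
Therefore $\delta v=Sq^9z+a^8=0$.

*Step 3: $v^2\ne0$.* Let $\mu^*$ be the coproduct of $H_2$. The classes $a$ and $b$ are primitive. Write
$$\mu^*z=z\otimes1+f\otimes a+g\otimes b+(\text{terms with right factor of degree}>5).$$
For degree reasons, $f\in\operatorname{span}\{a^4,ac\}$ and $g\in\operatorname{span}\{b^2\}$. By the Cartan formula, the component of $\mu^*v$ of bidegree $(18,5)$ is
$$(Sq^6f+Sq^8g+a^6)\otimes b.$$
By (6), $Sq^6f=0$ and $Sq^8g\in\{0,c^2\}$. Squaring is additive and $c^4=0$, so the component of $\mu^*(v^2)$ of bidegree $(36,10)$ is $a^{12}\otimes b^2\ne0$. Thus $v^2\ne0$, and Theorem 1 is proved. ∎

## 5. Complement: the Schubert generators

Let $G$ be simple, $T$ a maximal torus, and $\pi:G\to G/T$ the projection. Duan and Zhao define their generators from the following presentation [DZ1]. In this section it replaces (C1)–(C3) as input.

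We have $H^*(G/T)=P/J$, where $P=\mathbb Z[\omega_1,\dots,\omega_n,y_1,\dots,y_m]$ and $J=(h_i,f_j,g_j)$. The $\omega_i$ are the fundamental weights and the $y_j$ are Schubert classes. Modulo the ideal $(\omega)$,
$$h_i\equiv0,\qquad f_j\equiv p_jy_j,\qquad g_j\equiv y_j^{k_j}\qquad(p_j\in\{2,3,5\},\ k_j\ge2).$$
Put $F_j=y_j^{k_j-1}f_j$ and $\gamma_j=p_jg_j-F_j\in(\omega)$. For $G\ne E_8$ there are $n$ polynomials $h_i,\gamma_j$ in all. For $E_8$ there are $n+2$. In that case $(p_4,p_6,p_7)=(5,3,2)$, and for some polynomial $\phi$,
$$\begin{aligned}g_4&=-12\phi+5F_4-4F_6+6F_7,\\ g_6&=-10\phi+4F_4-3F_6+5F_7,\\ g_7&=15\phi-6F_4+5F_6-7F_7.\end{aligned}$$
These identities give $\gamma_4=2\gamma_6$ and $\gamma_7=-\gamma_6$. Let $\mathcal S$ be the set of the $n$ polynomials $h_i,\gamma_j$, omitting $\gamma_4$ and $\gamma_7$ for $E_8$.

The Serre spectral sequence of $\pi$ has $\mathcal E_2=H^*(G/T)\otimes\Lambda(t_1,\dots,t_n)$ with $d_2t_i=\omega_i$. An element $w=\sum\alpha_i\omega_i$ of $J\cap(\omega)$ gives a class $[w]=[\sum\alpha_it_i]\in\mathcal E_3^{*,1}$. This is well defined and $P$-linear in $w$, since the $\omega_i$ form a regular sequence. As $H^*(G/T)$ is concentrated in even degrees, $[w]$ determines a class of $H$. The same holds mod $p$.

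The Duan–Zhao generators are the classes $\varrho=[w]$ for $w\in\mathcal S$, the classes $\pi^*y_j$, and the Bocksteins of products of the classes $\xi_j=[f_j\bmod p_j]$.

**Proposition 5.** *These classes $\varrho$ are adapted, with $\theta_j=-\xi_j$ and $\beta\theta_j=\pi^*y_j$. So Theorem 4 applies to them. Moreover, the integral spectral sequence satisfies $\mathcal E_3=\mathcal E_\infty\cong H$ as graded groups.*

*Proof.* Work mod $p$. Let $v_j=g_j$ if $p_j=p$, and $v_j=f_j$ otherwise. For each $j$ with $p_j=p$, we have $f_j\in(\omega)$, and one member of $\mathcal S$ is a unit multiple of $F_j$. Replace that member by $f_j$. This gives $w_1,\dots,w_n\in(\omega)$ which, with the $v_j$, generate $J$ mod $p$.

Each of the sequences $(w,v)$ and $(\omega,v)$ has $n+m$ terms and a finite-dimensional quotient, so each is regular. Following Tate [Ta], adjoin exterior variables with $dt_i=\omega_i$, $dw_i'=w_i$ and $dv_j'=v_j$. Regularity gives quasi-isomorphisms of differential algebras
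$$\mathcal E_2\otimes\mathbb F_p\ \longleftarrow\ \mathbb F_p[\omega,y]\otimes\Lambda(t,w',v')\ \longrightarrow\ A\otimes\Lambda(w'),$$
where $A=\mathbb F_p[y_j:p_j=p]/(y_j^{k_j})$ and the right side has zero differential.

If $w_l=\sum\alpha_i\omega_i$, the cycle $\sum\alpha_it_i-w_l'$ maps to $[w_l]$ on the left and to $-w_l'$ on the right. So the third page mod $p$ is $A\otimes\Lambda([w_1],\dots,[w_n])$; compare Kac [K]. It is generated by rows 0 and 1, so the spectral sequence mod $p$ degenerates there.

Hence $H_p$ is $A$-free on the square-free monomials in the $[w_l]$. Their squares vanish in row 2, and so lie in row 0, which is $A$. Each $\varrho$ reduces either to an unreplaced $[w_l]$, which is therefore a $\delta$-cycle, or to a unit multiple of $(\pi^*y_j)^{k_j-1}\xi_j$.

To compute $\beta\xi_j$, write $f_j=py_j+\sum\alpha_i\omega_i$. Use the same letters for integral cocycles on $G/T$, so that $py_j+\sum\alpha_i\omega_i=d\eta$. Choose cochains $\tau_i$ on $G$ that restrict to $t_i$ on the fibre and satisfy $d\tau_i=\pi^*\omega_i$. The cochain $\sum\pi^*\alpha_i\cdot\tau_i-\pi^*\eta$ represents $\xi_j$ mod $p$ and has coboundary $-p\,\pi^*y_j$. So $\beta\xi_j=-\pi^*y_j$, and the $\varrho$'s are adapted.

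Since $d_2\sum\alpha_it_i=-py_j$, the same classes are adapted for the complex $(\mathcal E_2,d_2)$. Its cohomology has rank $2^n$, as one sees by taking $p$ large. The proof of Theorem 4(a) applies to this complex unchanged, so $\mathcal E_3\cong H$ as graded groups.

Because the ranks agree, every later differential has finite image. A nonzero one would make the torsion subgroup of $\mathcal E_\infty$ smaller than that of $\mathcal E_3\cong H$. This is impossible, since $\mathcal E_\infty$ is an associated graded group of $H$. ∎

The last assertion of Proposition 5 is the pair of conjectures of Kac and Marlin [DZ, Remark 3.7].

For the Schubert generators, the values of the mod 2 squares depend on the chosen presentation. For example, in $E_8$, adding $y_1h_1$ to the degree 10 relation changes $\theta_9^2$ by $x_6^3$. Duan and Zhao quote the values for their choice from [DZ2]. Inserting those values in Theorem 4 gives Theorem 1 for their generators, after changing the sign of $\varrho_{23}$ in $E_8$.
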